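# Sequential Matching and the Cutoff Rate of Lossy Compression with Side Information

Claude

*Autonomous unpublished manuscript*

## Abstract

Matching lemmas achieve the rate $I(V;W|T)$ for lossy compression with side information at the decoder. Their cost is exponential in the dimension $n$, and implementations use feedback to repair errors. We determine the optimal rate when computation and feedback are both limited and the decoder reaches an autoregressive model through next-token queries. For models whose predictions at different prefixes are i.i.d., we give a single-letter formula for the optimal rate with $n^{\gamma+o(1)}$ queries and $n^\beta$ feedback rounds. A *sequential matching lemma* achieves this rate, and a strong converse holds for all codes and all decoding algorithms. With a near-linear number of queries, the limit is a cutoff rate that $n^{0.99}$ rounds of feedback cannot lower. Except in a degenerate case, coming within $\epsilon$ of $I(V;W|T)$ takes $n^{\Theta(1/\epsilon)}$ queries. For lossless compression we also characterize the cost for an arbitrary source under random relabeling of its tokens.

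## 1 INTRODUCTION

In many learning systems a weak sender communicates with a receiver that holds side information and a large generative model. Channel simulation gives a general approach to compression in this setting. The sender observes $V$, the receiver observes $T$, and the receiver must obtain a sample $W\sim p_{W|V}$. The Poisson matching lemma (Li and Anantharam, 2021) does this with an $L$-bit message and error probability at most

$$\mathbb E\Big[1-\Big(1+2^{-L}\,\frac{p_{W|V}(W|V)}{p_{W|T}(W|T)}\Big)^{-1}\Big].\tag{1}$$

For long blocks this gives the rate $I(V;W|T)$ of Wyner and Ziv (1976). The importance matching lemma of Phan, Khisti and Louizos (2024) obtains nearly the same bound with finitely many proposals, and they implement it with a learned decoder. The number of proposals is exponential in the dimension, and their implementation corrects mismatches through a feedback link. They close with two questions: how to scale to high dimension, where splitting the source increases the error probability, and how to remove the feedback.

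For memoryless sources, structured codes are available. A learned model is usually autoregressive, so its prediction at a position is available only after the preceding tokens have been guessed. We show that this changes the fundamental limit, and we answer both questions in a query model for such decoders. Our contributions are:

- We prove a *sequential matching lemma* for arbitrary autoregressive models (Theorem 1). The sample is exact, no feedback is used, and the decoder's work is bounded through the same likelihood ratio as in (1).
- As our main result, we find the exact tradeoff between rate, decoder queries and feedback for random autoregressive models (Theorem 2). We also show that the number of queries needed at gap $\epsilon$ is $n^{\Theta(1/\epsilon)}$, even for polynomially small $\epsilon$ (Theorem 3).
- For lossless compression of any source with relabeled tokens, we show that $N$ queries act as a buffer of $\Theta(\log N)$ bits for the surprisal process (Theorem 4).

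The main difficulty is the converse. The encoder may hash the whole sequence, choose its sample strategically, and react to feedback, while the decoder may query prefixes in any order. We show that a few short windows of unusually poor side information defeat every such strategy below the stated rate. These lower bounds concern query access to the model and need no complexity assumption.

**Related Work.**

*Channel Simulation.* Our encoder uses the exponential race (Maddison et al., 2014; Li and El Gamal, 2018), the hashing idea behind (1), and splitting into chunks (Havasi et al., 2019). Later matching lemmas treat ensemble rejection sampling (Phan and Khisti, 2025) and lists (Rowan et al., 2025), again in one shot. Agustsson and Theis (2020) and Flamich and Wells (2024) give lower bounds for the encoder's sampling task. Polar codes make channel simulation efficient for memoryless channels (Sriramu et al., 2024; Rowan and Khisti, 2026).

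*Distributed Source Coding.* Polar codes achieve the binary Wyner–Ziv limit (Korada and Urbanke, 2010), and neural versions have been studied by Huleihel et al. (2026). Samoilenko (2026) measures a sender that transmits only prefix hashes to a language model, with retransmission on failure. We know of no earlier converse that limits all codes in this setting.

*Sequential Decoding.* Our decoder is the stack algorithm (Zigangirov, 1966; Jelinek, 1969). Our analysis of it follows the classical fractional-moment method. Koshelev (1973) studied its computation for source coding, and Palaiyanur and Sahai (2007) did so for lossless coding with side information. The lower bounds of Jacobs and Berlekamp (1967), Arıkan (1996), and Arıkan and Merhav (1998) introduced the ideas of noise bursts and guessing that we build on. Those bounds restrict the code and the decoder, and other architectures evade them (see Arıkan, 2016). In our setting the cutoff rate binds every architecture. We also use conditioning on success, as in Tyagi and Watanabe (2020).

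## 2 SEQUENTIAL MATCHING LEMMA

### 2.1 Problem Setup

Logarithms are to base 2. Let $\mathcal Y$ be a finite alphabet, and view strings of length at most $m$ as nodes of a tree. The alphabet may also vary with the depth. The encoder holds a probability kernel $p(y|u)$, which defines a law on the leaves. The decoder holds nonnegative weights $q(y|u)$, usually its own next-symbol probabilities. For a descendant $x$ of $u$, write $q(x|u)$ for the product of the weights from $u$ to $x$. The encoder must draw $Y^m\sim p$, and the decoder must recover it.

### 2.2 Coding Scheme

The shared randomness assigns to each node $x$ a variable $S_x\sim\mathrm{Exp}(1)$ and a string $B_x$ of fair bits. It also assigns $k_0$ fair check bits to each leaf. All of these are independent.

1. *Sample Selection.* For $j=1,\dots,m$, the encoder sets
$$Y_j=\arg\min_y \frac{S_{Y^{j-1}y}}{p(y|Y^{j-1})},\qquad \kappa_j=\lceil\log S_{Y^j}\rceil .$$
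2. *Hashing.* It chooses integers $L_j\ge0$ as functions of $Y^m$. For each $j$ it sends $\kappa_j$, $L_j$ and the first $L_j$ bits of $B_{Y^j}$. It then sends the check bits of $Y^m$.
3. *Search.* A node $x=uy$ at depth $j$ *passes* if $S_x\le 2^{\kappa_j}$ and $B_x$ agrees with the $L_j$ received bits. Its score is
$$\mu(x)=\mu(u)\,q(y|u)\,2^{L_j-\kappa_j-1},$$
and the root has score 1. Starting with the root, the decoder repeatedly removes the highest-scoring node from a queue and inserts its passing children. It outputs the first removed leaf whose check bits agree.

Let $\mathcal D_j$ be the set of nodes that first differ from $Y^m$ in position $j$. Let $\Gamma_j$ be the number of nodes of $\mathcal D_j$ removed before $Y^m$, when the search is continued past all wrong leaves.

**Theorem 1 (Sequential matching lemma).** *The sample $Y^m$ has law exactly $p$, and*

$$\mathbb E[\Gamma_j\mid Y^m]\le\Omega_j\sum_{k=j}^m\prod_{i=j}^k\lambda_i,\qquad \lambda_i=4\cdot2^{-L_i}\,\frac{p(Y_i|Y^{i-1})}{q(Y_i|Y^{i-1})},\tag{2}$$

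*where $\Omega_j=\sum_{x\in\mathcal D_j}2^{-(|x|-j+1)}q(x|Y^{j-1})$. If $q$ is a probability kernel, then $\Omega_j\le1$. A search stopped after $N$ removals outputs a wrong leaf with probability at most $N2^{-k_0}$.*

The proof is in Section 6 of the supplementary material. A large likelihood ratio in one chunk now costs extra search instead of causing an error, because later hashes eliminate the wrong candidates.

## 3 LOSSY COMPRESSION WITH SIDE INFORMATION

### 3.1 Problem Setup

Fix a law $p=p_{V,T}\,p_{W|V}$ on finite alphabets, with positive marginals and $|\mathcal W|\ge2$. Every prefix $u\in\mathcal W^{<n}$ carries a pair of labels $(V_u,T_u)$, drawn i.i.d. from $p_{V,T}$. The source is $\mathbf V=(V_u)$ and the side information is $\mathbf T=(T_u)$.

Under the target law $P^*$, given the labels, token $W_i$ is drawn from $p_{W|V}(\cdot|V_{W^{i-1}})$. Thus

$$P^*(w^n|\mathbf V)=\prod_i p(w_i|V_{w^{i-1}}),\qquad P^*(w^n|\mathbf T)=\prod_i p(w_i|T_{w^{i-1}}).$$

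Each party therefore holds an autoregressive model, and reading $T_u$ is one evaluation of the decoder's model. Write $V_i=V_{W^{i-1}}$ and $T_i=T_{W^{i-1}}$. The product form of $P^*$ shows that the triples $(V_i,T_i,W_i)$ are i.i.d. with law $p$. Given these triples, the other labels remain i.i.d. with law $p_{V,T}$.

In an $(R,N,r)$ protocol, the parties have randomness $Z$ independent of the labels and exchange self-delimiting messages in turn. The encoder knows $\mathbf V$ and sends at most $nR$ bits in total. The decoder reads at most $N$ labels $T_u$, adaptively and in any order, sends at most $r$ feedback messages, and outputs $\hat W^n$. All other computation is free. We consider two kinds of protocol.

- In a *matching protocol*, the encoder first selects $W^n$ as a function of $(\mathbf V,Z)$, as in Phan et al. (2024). Feedback messages may have any length. The error is $D_{\rm TV}(P_{\mathbf V,\mathbf T,W^n},P^*)+\Pr(\hat W^n\ne W^n)$.
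- In a *simulation protocol*, the encoder need not know the output, and the feedback has at most $r$ bits in total. The error is $D_{\rm TV}(P_{\mathbf V,\mathbf T,\hat W^n},P^*)$. With $r=0$ this includes every feedback-free scheme.

### 3.2 The Optimal Rate

Let $\mathcal Q$ be the set of laws $Q_{V,T,W}\ll p$ with $Q_{V,W}=p_{V,W}$. For $0<\rho\le1$, define

$$A(Q)=I(V;W)-D(Q_{T,W}\|p_Tp_W),\qquad R_\rho=\max_{Q\in\mathcal Q}\Big\{A(Q)-\frac1\rho D(Q\|p)\Big\}.\tag{3}$$

Call $q(w,t)\ge0$ *admissible* if it is positive on the support of $p_{W,T}$ and $\sum_{t,w}p(t)q(w,t)\le1$. Put

$$\varphi_q(v,w)=\frac1\rho\log\sum_t p(t|v)\Big(\frac{p(w|v)}{q(w,t)}\Big)^{\rho},\qquad \sigma^2=\mathbb E\,\mathrm{Var}\big(\log p(W|T)\mid V,W\big).$$

**Proposition 1.** *We have $R_\rho=\min_q\mathbb E\,\varphi_q(V,W)$, where $q$ ranges over admissible weights. As $\rho\to0$,*

$$R_\rho=I(V;W|T)+\tfrac{\ln2}{2}\,\sigma^2\rho+O(\rho^2).$$

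*For each $\rho$ we have $R_\rho\ge I(V;W|T)$, with equality if and only if $\sigma^2=0$.*

The proof is in Section 7. The quantity $2^{\varphi_q}$ is the $\rho$-th power mean of the ratio in (1), taken over what the encoder cannot see. Our main result is the following.

**Theorem 2.** *Let $\gamma\ge1$, $0\le\beta<1$ and*

$$\rho=\frac{1-\beta}{\gamma-\beta}.$$

*(a) If $R>R_\rho$, there are protocols of both kinds with rate $R$, error tending to 0, $N=O(n^\gamma\log^{1/\rho}n)$, and fewer than $n^\beta$ feedback bits. The encoder reads $O(n)$ labels and its sample is exact.*

*(b) If $R<R_\rho$, then every sequence of protocols of either kind with rate $R$, $N\le n^{\gamma+o(1)}$ and $r\le n^{\beta+o(1)}$ has error at least $1-o(1)$.*

Part (a) is proved in Section 8 and part (b) in Section 10. Taking $\beta=0$ shows that the optimal feedback-free rate is $R_{1/\gamma}$. Taking $\gamma=1$ gives $\rho=1$ for every $\beta<1$. Thus a decoder with near-linear query cost is limited to the *cutoff rate* $R_1$, which it can attain without feedback.

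The next result allows the gap to shrink with $n$.

**Theorem 3.** *Suppose $\sigma^2>0$ and fix $0\le\beta<1$. There are $c,C>0$ such that the following holds at rate $I(V;W|T)+\epsilon$, for all large $n$ and all $n^{-c}\le\epsilon\le c$.*

*(a) Some feedback-free matching protocol has error at most $1/2$ and $N\le n^{C/\epsilon}$.*

*(b) Every matching protocol with $r\le n^\beta$ and error at most $1/2$ has $N\ge n^{c/\epsilon}$.*

The proof is in Section 11. In particular, no decoder reaches $I(V;W|T)+\epsilon$ with $\mathrm{poly}(n,1/\epsilon)$ queries.

### 3.3 Decision Feedback Based Scheme

A simple scheme attains the whole tradeoff. Fix an admissible $q$.

1. *Sample Selection.* Group the tokens into chunks of length $b$, the last possibly shorter. Apply Section 2.2 to the chunks, with token probabilities $p(w|V_u)$, token weights $q(w,T_u)$, and
$$L_j=3+\Big\lceil\Big(\sum_{i\in\text{chunk }j}\varphi_q(V_i,W_i)\Big)^+\Big\rceil.\tag{4}$$
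2. *Decoding and Feedback.* Divide the chunks into $\lfloor n^\beta\rfloor$ nearly equal segments, each with its own check bits. The decoder searches each segment with a fixed budget. After every segment except the last, it reports success or failure with one bit.
3. *Retransmission.* The encoder sends a failed segment uncompressed.

### 3.4 A Finite-Length Converse

Both lower bounds follow from one inequality. In it, the label tree may have any finite depth of at least $n$.

**Proposition 2.** *Consider an $(R,N,r)$ protocol with feedback messages of any length, and let $W^n$ be a function of $(\mathbf V,Z)$. Let $s\ge1$, and let $\mathcal S\subseteq\{\hat W^n=W^n\}$ be an event such that $\Pr(\mathcal S)\ge2^{-s}$ and*

$$\Pr(\mathcal S,\ V^n=v^n,\ W^n=w^n)\le\prod_ip(v_i,w_i)\quad\text{for all }v^n,w^n.\tag{5}$$

*Then for all $Q\in\mathcal Q$, all $\tau\ge0$, and all integers $K\ge1$ and $1\le\ell\le n/2$,*

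$$A(Q)-R\le\frac{\log K}{\ell}+C\Big[\theta+\frac{\log2\ell}{\ell}+\sqrt{\frac sn}+\frac{\ell\,2^\tau}{n}\Big(s+r+\frac NK\Big)\Big].\tag{6}$$

*Here $\theta=Q^{\otimes\ell}\big(\log(Q^{\otimes\ell}/p^{\otimes\ell})>\tau\big)$, and $C$ depends only on $p$.*

The proof is in Section 9. Informally, a window of length $\ell$ looks like $Q$ with probability about $2^{-\tau}$. If $R<A(Q)$, such a window often costs either $K$ queries or a feedback round.

### 3.5 Beyond i.i.d. Labels

In the lossless case we can drop all assumptions on the source. Let $(X^n,T)$ be any pair with $X^n\in\mathcal W^n$, and let $J_i=-\log p(X_i|X^{i-1},T)$ be the surprisals. Define $\Psi(t,\delta)$ as the minimum of $\sum_iL_i$ over constants $L_i\ge0$ such that

$$\Pr\Big(\sum_{i=j}^k(J_i-L_i)\le t\ \text{ for all }j\le k\Big)\ge1-\delta.\tag{7}$$

This is the least total service that keeps a buffer of size $t$, fed by the surprisals, from overflowing. It corresponds to the effective bandwidth of queueing theory (Kelly, 1996).

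To model a sender that cannot interpret the tokens, attach an independent uniform permutation $\pi_u$ of $\mathcal W$ to each prefix. Set $\pi(y)_i=\pi_{y^{i-1}}(y_i)$ and $\tilde X^n=\pi^{-1}(X^n)$. This relabeling preserves every surprisal.

The encoder sees $\tilde X^n$, and the parties share randomness. The decoder knows $T$ and the original law. A query at $u$ reveals the permutations at all prefixes of $u$, including $u$, and hence the next-token law at $u$. Let $M^*(N,\delta)$ be the least message length that allows recovery of $\tilde X^n$ with $N$ queries, no feedback, and error probability at most $\delta$.

**Theorem 4.** *For every source and every $0<\eta<1$:*

*(a) If $t\ge0$ and $N=\lceil4n^22^t/\eta\rceil$, then $M^*(N,\delta+2\eta)\le\Psi(t,\delta)+\log(N/\eta)+1$.*

*(b) If $t=\log(n^2(N+1)/\eta)$, then $M^*(N,\delta)\ge\Psi(2t,\delta+2\eta)-2t$.*

The proof is in Section 12. Polynomially many queries therefore correspond to a buffer of $O(\log n)$ bits, for every source.

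## 4 EXAMPLES

### 4.1 Lossless Compression

Take $V=W$ and $\alpha=1/(1+\rho)$. The Rényi divergence satisfies

$$D_\alpha(P\|P')=\min_Q\{D(Q\|P')+\rho^{-1}D(Q\|P)\}$$

(van Erven and Harremoës, 2014). Hence (3) becomes

$$R_\rho=H(W)-\sum_wp(w)\,D_\alpha(p_{T|W=w}\|p_T).$$

If the law of the vector $p(\cdot|T)$ is invariant under permutations of the tokens, this equals

$$R_\rho=\frac1{1-\alpha}\log\mathbb E\sum_wp(w|T)^\alpha .$$

Without feedback, $n^{\gamma+o(1)}$ queries thus achieve exactly this Rényi entropy of order $\gamma/(\gamma+1)$. For a uniform bit observed with crossover probability $0.05$, the optimal rates are:

| Query exponent $\gamma$ | 1 | 2 | 4 | 10 | $\to\infty$ |
|---|---|---|---|---|---|
| Bits per token | 0.522 | 0.421 | 0.358 | 0.316 | 0.286 |

For the memoryless source with the same single-letter law, polar codes approach $0.286$ in near-linear time.

### 4.2 A Bursty Source

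Divide $n$ bits into blocks of length about $\log^2n$. Let $T$ name a uniformly chosen block. That block is uniformly distributed and all other bits are zero, so the conditional entropy is about $\log^2n$.

Condition (7) forces nearly one bit of service per position in a $1-\delta$ fraction of the blocks whenever $t=O(\log n)$. By Theorem 4(b) with $\eta=1/n$, the relabeled source needs $(1-\delta-o(1))n$ bits under any polynomial query budget. For general sources, removing feedback can therefore rule out compression almost entirely.

## 5 CONCLUSIONS

Matching schemes can be scaled to long sequences without feedback, at a cost in rate that we have determined exactly for random autoregressive models. Prefix hashing, best-first search and one-bit acknowledgments are optimal throughout the tradeoff.

The lower bounds do not cover decoders that exploit a model's internal structure or can condition on arbitrary subsets of tokens. We also leave open protocols that both use feedback messages of unlimited length and let the sample depend on the side information. Continuous alphabets and joint coding of several independent sequences are natural next steps.

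# Supplementary Material

## 6 Proof of Theorem 1

Let $\Theta_j$ be the minimum in the $j$-th race. By the exponential race property, $Y^m\sim p$, and the $\Theta_j$ are i.i.d. $\mathrm{Exp}(1)$ and independent of $Y^m$. Moreover,

$$2^{\kappa_j}\le2\,\Theta_j\,p(Y_j|Y^{j-1}).\tag{8}$$

Condition on $Y^m$, on the $\Theta_j$, and on the hashes along the true path. The variables at the other nodes are then independent. A loser $y$ of race $j$ has $S$ distributed as $\Theta_jp(y|Y^{j-1})+\mathrm{Exp}(1)$, and all other wrong nodes keep their original law. Hence wrong nodes pass independently, with probability at most $2^{\kappa_d-L_d}$ at depth $d$.

It follows that the expected total score of the nodes of $\mathcal D_j$ that pass together with all their ancestors is at most $\mu(Y^{j-1})\,\Omega_j$.

True nodes always pass. So when a node of $\mathcal D_j$ is removed before $Y^m$, some $Y^k$ with $k\ge j$ is in the queue. The removed node therefore has score at least $\min_{k\ge j}\mu(Y^k)$. The conditional mean of $\Gamma_j$ is thus at most

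$$\Omega_j\sum_{k=j}^m\frac{\mu(Y^{j-1})}{\mu(Y^k)}\le\Omega_j\sum_{k=j}^m\prod_{i=j}^k\Theta_i\lambda_i,$$

where we used (8). Averaging over the $\Theta_i$ gives (2).

For a probability kernel, each depth has total $q$-mass at most 1, so $\Omega_j\le1$. Finally, the order of removal is independent of the check bits, and a union bound gives the last claim. ∎

## 7 Proof of Proposition 1

Let $Q\in\mathcal Q$ and let $q$ be admissible. Jensen's inequality gives $\mathbb E_Q\log[p(T)q(W,T)/Q(T,W)]\le0$. Therefore

$$A(Q)-\frac1\rho D(Q\|p)\le\mathbb E_Q\log\frac{p(W|V)}{q(W,T)}-\frac1\rho D(Q\|p)\le\mathbb E\,\varphi_q(V,W).\tag{9}$$

The second step is Jensen's inequality for each $(v,w)$. It is an equality when $Q(t|v,w)\propto p(t|v)q(w,t)^{-\rho}$.

Let $Q^*$ maximize (3). It has the same support as $p$. Otherwise $-D(Q\|p)$ would have derivative $+\infty$ in the direction of $p$, while the derivative of the concave function $A$ in that direction is bounded below.

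Put $q(w,t)=Q^*(t,w)/p(t)$, which is admissible and makes the first step of (9) an equality. The stationarity condition for $Q^*$ says that

$$\log q(w,t)+\rho^{-1}\log\frac{Q^*(t|v,w)}{p(t|v)}$$

does not depend on $t$. So the second step is also an equality, which proves the dual formula.

Write $I^*=I(V;W|T)$ and $\imath(v,t,w)=\log[p(w|v)/p(w|t)]$, so that $\mathbb E\,\imath=I^*$. For $q=p_{W|T}$, Taylor expansion gives

$$\mathbb E\,\varphi_q=I^*+\tfrac{\ln2}2\sigma^2\rho+O(\rho^2).\tag{10}$$

In the other direction, take $Q_\rho(t|v,w)\propto p(t|v)2^{\rho\imath(v,t,w)}$. Since $A(Q)=\mathbb E_Q\imath-D(Q_{T,W}\|p_{T,W})$, we get

$$A(Q_\rho)=I^*+\rho\sigma^2\ln2+O(\rho^2),\qquad D(Q_\rho\|p)=\tfrac{\ln2}2\sigma^2\rho^2+O(\rho^3).\tag{11}$$

This proves the expansion.

The choice $Q=p$ gives $R_\rho\ge I^*$. If $\sigma^2=0$, the choice $q=p_{W|T}$ gives equality. If $\sigma^2>0$, the inequality is strict by the expansion, since $R_\rho$ is nondecreasing in $\rho$. ∎

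## 8 Proof of Theorem 2(a)

### 8.1 Search cost

Put $c_q=\max\{1,\max_t\sum_wq(w,t)\}$. Apply Theorem 1 conditionally on $(\mathbf V,\mathbf T)$, and then average over the labels off the true path. The $\lambda_i$ do not depend on those labels.

In $\Omega_j$, the first wrong chunk has total weight at most $c_q^b$. Each later token uses a fresh label, whose expected total weight is at most 1 by admissibility. Hence

$$\mathbb E[\Gamma_j\mid V^n,T^n,W^n]\le c_q^b\sum_{k\ge j}\prod_{i=j}^k\lambda_i .$$

Given $(V^n,W^n)$, the $\lambda_i$ are independent, and (4) gives $\mathbb E[\lambda_i^\rho\mid V^n,W^n]\le2^{-\rho}$. The function $x^\rho$ is concave and subadditive, so

$$\mathbb E\,\Gamma_j^\rho\le c_q^{b\rho}\sum_{k\ge1}2^{-\rho k}\le \frac{2c_q^{b\rho}}{\rho}.$$

Consider a segment of at most $m$ chunks, started at the correct node. By subadditivity and Markov's inequality, with probability at least $1-\delta$ the search reaches the true leaf within

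$$N_0=m+1+\Big\lceil c_q^b\Big(\frac{2m}{\rho\delta}\Big)^{1/\rho}\Big\rceil\tag{12}$$

removals. Each removal needs at most $|\mathcal W|^b$ queries. The encoder reads at most $|\mathcal W|^b$ labels per chunk.

### 8.2 Message length

The sum $F$ in (4) over a full chunk has mean $b\,\mathbb E\varphi_q\ge bI^*\ge0$ and variance $O(b)$. Hence $\mathbb EF^-=O(\sqrt b)$. If $I^*>0$, then in fact $\mathbb EF^-=O(1)$, because $F^-\le(F-\mathbb EF)^2/(4\,\mathbb EF)$. The same bounds hold for a shorter last chunk.

Encode each integer $x$ in the headers with $O(\log(2+|x|))$ bits. We have $L_j=O(b)$ and $|\kappa_j|\le O(b)+|\log\Theta_j|$. Also $\sum_j|\log\Theta_j|=O(n)$ with probability $1-o(1)$. By concavity, the headers then take $O((n/b)\log2b)$ bits.

The $L_j$ are independent, with total variance $O(n)$. By Chebyshev's inequality, with probability $1-o(1)$ the headers and hashes together take at most

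$$n\,\mathbb E\varphi_q+O(n\,e_b)+n^{2/3}\tag{13}$$

bits. Here $e_b=b^{-1/2}$ in general, and $e_b=(\log2b)/b$ if $I^*>0$.

### 8.3 Choice of parameters

Take the minimizing $q$ from Proposition 1, and a constant $b$ so large that $R_\rho+O(e_b)<R$. Use $\delta=1/\log n$, the budget (12), and $k_0=\lceil\log(nN_0)\rceil$. Each segment has $O(n^{1-\beta})$ chunks, so the number of queries is

$$O\big(n^\beta(n^{1-\beta}\log n)^{1/\rho}\big)=O(n^\gamma\log^{1/\rho}n).$$

The check bits cost $O(n^\beta\log n)=o(n)$. A wrong leaf is accepted in some segment with probability at most $n^{\beta-1}$. Outside this event, the retransmissions have expected length $O(\delta n)$, and so have length $o(n)$ with probability $1-o(1)$. The last segment fails with probability at most $\delta$.

If the forward length would exceed $nR$, the encoder signals an abort, which also has probability $o(1)$. Thus $W^n$ is exact and $\Pr(\hat W^n\ne W^n)\to0$. The error tends to 0 under both definitions. ∎

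## 9 Proof of Proposition 2

We may assume $R\le A(Q)\le\log|\mathcal W|$. All private randomness is included in $Z$. We treat the output as one last query, and say that the decoder *enters* $u$ when it queries a string with prefix $u$. Write $\tilde P=\Pr(\cdot|\mathcal S)$, with expectation $\tilde{\mathbb E}$. The constant $C$ may change from line to line.

Let $m=\lfloor n/\ell\rfloor$ and $u_j=W^{(j-1)\ell}$, and write $u_{j+1}=u_j\mathsf W_j$. Let $\mathcal L(u)$ denote all labels in the subtree rooted at $u$. We split $\mathcal L(u_j)$ into three parts:

- the labels $(\mathsf V_j,\mathsf T_j)$ at the $\ell$ path nodes from $u_j$ to the parent of $u_{j+1}$;
- the labels $\mathcal L(u_{j+1})$;
- the remaining labels $O_j$.

Let $M_j$ be the forward bits received before the decoder first enters $u_j$, or all forward bits if it never does. Define

$$\mathcal F_j=(Z,\ u_j,\ \text{labels outside the subtree of }u_j,\ M_1,\dots,M_j).$$

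Let $\nu$ be the reference measure that gives weight 1 to each token string and gives labels their i.i.d. probabilities. We abbreviate

$$\mathsf D(X|Y)=\tilde{\mathbb E}\log\frac{\tilde P(X|Y)}{\nu(X)}.$$

### 9.1 The windows share the message

Put $\Phi_j=\mathsf D(\mathcal L(u_j)|\mathcal F_j)$. Since $\tilde P\le2^s\Pr$, we have $\Phi_1\le s+H(M_1)$, with entropies taken under $\tilde P$.

The string $\mathsf W_j$ is a function of $(\mathcal F_j,\mathcal L(u_j))$. The chain rule therefore gives

$$\Phi_j=\mathsf D(\mathsf W_j,\mathsf V_j,\mathsf T_j,O_j|\mathcal F_j)+\mathsf D(\mathcal L(u_{j+1})|\mathcal F_j,\mathsf W_j,\mathsf V_j,\mathsf T_j,O_j).$$

The last term is nonnegative. Adding $M_{j+1}$ to its conditioning turns it into $\Phi_{j+1}$ and raises it by at most $H(M_{j+1}|M_1,\dots,M_j)$.

The $M_j$ are nested strings of length at most $B=\lfloor nR\rfloor$. So $(M_1,\dots,M_m)$ takes at most $2^B\binom{B+m}{m}$ values. Summing over $j$ gives

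$$\sum_{j=1}^m\mathsf D(\mathsf W_j,\mathsf V_j,\mathsf T_j,O_j|\mathcal F_j)\le s+nR+Cm\log2\ell.\tag{14}$$

### 9.2 Replacing the side information in a window

Using fresh randomness, draw $\mathsf T'_j$ letter by letter from $Q(t|v,w)$, given $(\mathsf V_j,\mathsf W_j)$. Put

$$\mathcal C_j=(\mathcal F_j,\mathsf W_j,O_j),\qquad \Delta_j=\mathsf D(\mathsf W_j,\mathsf T_j',O_j|\mathcal F_j).$$

Dropping $\mathsf T_j$ from the $j$-th term of (14) cannot increase it. That term is therefore at least

$$\Delta_j+\mathsf D(\mathsf V_j|\mathcal C_j)-\mathsf D(\mathsf T'_j|\mathcal C_j).$$

Extend $Q$ to strings as a product. Bayes' rule gives

$$\tilde P(\mathsf V_j|\mathcal C_j)\,Q(\mathsf T'_j|\mathsf V_j,\mathsf W_j)=\tilde P(\mathsf T'_j|\mathcal C_j)\,\tilde P(\mathsf V_j|\mathsf T'_j,\mathcal C_j).$$

Nonnegativity of divergence gives

$$\tilde{\mathbb E}\log\tilde P(\mathsf V_j|\mathsf T'_j,\mathcal C_j)\ge\tilde{\mathbb E}\log Q(\mathsf V_j|\mathsf T'_j,\mathsf W_j).$$

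Since $Q(v|t,w)/Q(t|v,w)=p(v|w)/Q(t|w)$, we obtain

$$\mathsf D(\mathsf V_j|\mathcal C_j)-\mathsf D(\mathsf T'_j|\mathcal C_j)\ge\tilde{\mathbb E}\sum_{i\in\text{window }j}\psi(V_i,W_i),$$

where

$$\psi(v,w)=\log\frac{p(v|w)}{p(v)}-\sum_tQ(t|v,w)\log\frac{Q(t|w)}{p(t)}.$$

The function $\psi$ has mean $A(Q)$ under $p$. It is bounded on the support of $p$, uniformly in $Q$, because $Q(t|w)\ge p(v|w)Q(t|v,w)$.

By (5), the law of $(V^n,W^n)$ under $\tilde P$ has divergence at most $s$ from $p_{V,W}^{\otimes n}$. The average of its first $m\ell$ marginals thus has divergence at most $s/(m\ell)$ from $p_{V,W}$. Pinsker's inequality and (14) now give

$$\sum_j\Delta_j\le n\big(R-A(Q)\big)+C\big(m\log2\ell+\ell+s+\sqrt{ns}\big).\tag{15}$$

### 9.3 The decoder must guess

The decoder's run until it first enters $u_j$ is determined by $\mathcal F_j$. For any assignment of labels to the subtree of $u_j$, continue this run until the next feedback message or the end. Rank the strings $w\in\mathcal W^\ell$ by the order in which the nodes $u_jw$ are first entered during this continuation. Give rank $\infty$ to those not entered, and to all strings if $u_j$ is never entered.

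The rank of $w$ does not depend on $\mathcal L(u_jw)$, because none of these labels is read before $u_jw$ is entered. So the rank of the true string has the form

$$G_j=G(\mathcal F_j,\mathsf W_j,\mathsf T_j,O_j).$$

Let $G_j'$ be the same function with $\mathsf T'_j$ in place of $\mathsf T_j$, and put $g_j=\tilde P(G'_j>K)$.

For every assignment of labels, at most $K$ strings have rank at most $K$. Hence $\nu(G\le K)\le K$ for every value of $\mathcal F_j$, while the total mass of $\nu$ is $|\mathcal W|^\ell$.

Let $f=1/K$ on $\{G\le K\}$ and $f=|\mathcal W|^{-\ell}$ elsewhere. Then $\int f\,d\nu\le2$. Evaluating $f$ at $(\mathsf W_j,\mathsf T'_j,O_j)$, Jensen's inequality gives $\tilde{\mathbb E}\log f\le\Delta_j+1$. Thus

$$\Delta_j\ge-1-\log K-g_j\,\ell\log|\mathcal W|.\tag{16}$$

### 9.4 Hard windows must be rare

Let $\xi_j=\mathbb 1\{G_j>K\}$. On $\mathcal S$, every $u_j$ is entered, and there are two ways to have $\xi_j=1$.

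- If $G_j=\infty$, a feedback message is sent between the first entries of $u_j$ and $u_{j+1}$.
- If $K<G_j<\infty$, at least $K$ queries lie in the subtree of $u_j$ but outside that of $u_{j+1}$.

Different windows account for different messages and different queries. Therefore

$$\sum_j\xi_j\le r+\frac{N+1}K\quad\text{on }\mathcal S.\tag{17}$$

Now work under the original law. Let $\mathcal H_j$ consist of $Z$, $\mathbf V$, and all $T$-labels outside the subtree of $u_{j+1}$ other than $\mathsf T_j$. These form a filtration, and $\mathcal H_j$ determines $\mathcal F_j,\mathsf W_j,O_j$ and $\xi_1,\dots,\xi_{j-1}$. Since the path is a function of $(\mathbf V,Z)$, the conditional law of $\mathsf T_j$ given $\mathcal H_j$ is $p(\cdot|\mathsf V_j)$.

Put $h_j=\mathbb E[\xi_j|\mathcal H_j]$. Then $\mathbb E[2^{-\xi_j}|\mathcal H_j]=1-h_j/2\le2^{-h_j/2}$, so

$$\mathbb E\,2^{\sum_j(h_j/2-\xi_j)}\le1.$$

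Under $\tilde P$ this expectation is at most $2^s$. Jensen's inequality and (17) give

$$\tilde{\mathbb E}\sum_jh_j\le2\Big(s+r+\frac{N+1}K\Big).\tag{18}$$

Let $\Lambda_j=\log[Q(\mathsf T'_j|\mathsf V_j,\mathsf W_j)/p(\mathsf T'_j|\mathsf V_j)]$. A change of measure gives

$$h_j\ge2^{-\tau}\Pr(G'_j>K,\ \Lambda_j\le\tau\mid\mathcal H_j).$$

The conditional probability on the right is the same under $\tilde P$, because $\mathsf T'_j$ uses fresh randomness. Hence

$$g_j\le2^\tau\,\tilde{\mathbb E}h_j+\tilde P(\Lambda_j>\tau).$$

By (5), $\tilde{\mathbb E}\,2^{\sum_j\mathbb 1\{\Lambda_j>\tau\}}\le2^s(1+\theta)^m$. So $\sum_j\tilde P(\Lambda_j>\tau)\le s+2m\theta$. Together with (18), this gives

$$\sum_jg_j\le s+2m\theta+2^{\tau+1}\Big(s+r+\frac{N+1}K\Big).\tag{19}$$

Sum (16) over $j$, insert (15) and (19), and divide by $n$. Since $m\le n/\ell$, $s\ge1$ and $\tau\ge0$, we obtain (6). ∎

## 10 Proof of Theorem 2(b)

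### 10.1 A consequence of Proposition 2

Let $R<R_\rho$, $N\le n^{\gamma+o(1)}$ and $r\le n^{\beta+o(1)}$. We claim that for large $n$, no event $\mathcal S$ satisfies the hypotheses of Proposition 2 with $s\le n^{\beta+o(1)}$.

Take $Q$ maximizing (3). Then $\rho(A(Q)-R)>D(Q\|p)$, so we can choose $a$ and $d$ with

$$0<a<A(Q)-R,\qquad D(Q\|p)<d<\rho a.$$

It follows that $a-d>d(1/\rho-1)=d(\gamma-1)/(1-\beta)$. Hence there is $\zeta$ with

$$\frac{\gamma-1}{a-d}<\zeta<\frac{1-\beta}d.$$

Use $\ell=\lceil\zeta\log n\rceil$, $K=\lfloor2^{a\ell}\rfloor$ and $\tau=d\ell$ in (6). The law of large numbers gives $\theta\to0$. The last term in the bracket is at most

$$n^{o(1)}\big(n^{\zeta d+\beta-1}+n^{\gamma-1-\zeta(a-d)}\big)\to0.$$

The other two terms also vanish. So $A(Q)-R\le a+o(1)$, which is a contradiction.

### 10.2 Matching protocols

Suppose the error is at most $1-\eta$ for infinitely many $n$, where $\eta>0$. Add an independent uniform $U\in[0,1]$ to $Z$, and let

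$$\mathcal S=\Big\{\hat W^n=W^n,\ \ U<\frac{P^*}{P_{\mathbf V,\mathbf T,W^n}}(\mathbf V,\mathbf T,W^n)\Big\}.$$

Then (5) holds and $\Pr(\mathcal S)\ge\eta$. This contradicts Section 10.1.

### 10.3 Simulation protocols

We show that the encoder can predict most of the decoder's output, which reduces the problem to Section 10.1. If $I^*=0$, then $\imath=0$ almost surely and $R_\rho=0$, so there is nothing to prove. Assume $I^*>0$, and suppose the error is at most $1-\eta$ for infinitely many $n$. Fix $\epsilon>0$ with $R/(1-\epsilon)<R_\rho$, and put $n'=\lfloor(1-\epsilon)n\rfloor$.

*Removing the feedback.* Add to $Z$ a uniform $U$ and a uniform guess of the $r$ feedback bits. The encoder acts on the guess and sends all its bits at once, padded or cut to length $\lfloor nR\rfloor$. The decoder runs as before, and outputs a default string if its feedback departs from the guess.

Let $\mathcal G$ be the event that the following three conditions hold:

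- the guess is right;
- $U<(P^*/P_{\mathbf V,\mathbf T,\hat W^n})(\mathbf V,\mathbf T,\hat W^n)$, where the denominator is the law in the original protocol;
- the sum of $\imath$ over the last $n-n'$ steps of the output path is at least $(n-n')I^*/2$.

Under the first two conditions, the law of $(\mathbf V,\mathbf T,\hat W^n)$ is dominated by $P^*$. The third condition fails with probability $2^{-\Omega(n)}$ under $P^*$. Hence

$$g:=\Pr(\mathcal G)\ge\eta2^{-r}-2^{-\Omega(n)}\ge2^{-n^{\beta+o(1)}}.$$

*One message cannot serve many paths.* Fix an integer $k\ge2$ with $k\epsilon I^*/4>R$, and a small constant $\delta>0$. For each $a\le k$, independently form a copy $\mathbf T^a$ of $\mathbf T$ by marking each node with probability $\delta$ and redrawing its label from $p(\cdot|V_u)$. Each triple $(Z,\mathbf V,\mathbf T^a)$ has the law of $(Z,\mathbf V,\mathbf T)$ and is independent of the collection of all marks.

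Run the decoder on every copy with the same message, obtaining outputs $\hat W^{n,a}$ and events $\mathcal G^a$. These events are conditionally i.i.d. given $(Z,\mathbf V,\mathbf T)$. By Jensen's inequality, they all occur with probability at least $g^k$.

Call the last $n-n'$ labeled nodes of an output path its *tail*. Except with probability $2^{-\Omega(n)}$, each tail has at most $2k\delta(n-n')$ nodes that are marked in some copy. The function $\imath$ is bounded on the support of $p$. So for small $\delta$, on $\mathcal G^a$ the unmarked nodes of tail $a$ contribute at least $\epsilon nI^*/4$ to its sum.

If the $k$ prefixes of length $n'$ are distinct, the tails are disjoint. The product of $p(w|V_u)/p(w|T_u)$ over all unmarked tail steps $(u,w)$ is then at least $2^{k\epsilon nI^*/4}$.

To bound the probability of this, run the decoders on a fixed message in place of the actual one. Condition on $Z$, $\mathbf T$, the marks and all copies. The outputs are now fixed, and the labels $V_u$ at unmarked nodes are independent with laws $p(\cdot|T_u)$. For disjoint tails, the product therefore has mean at most 1, with the convention $0/0=0$. Markov's inequality and a union bound over messages give probability at most $2^{nR-k\epsilon nI^*/4}=2^{-\Omega(n)}$.

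By symmetry among the copies,

$$\Pr(\mathcal G^1\cap\mathcal G^2,\ \text{the two prefixes of length }n'\text{ agree})\ge\frac{g^k-2^{-\Omega(n)}}{k^2}\ge2^{-n^{\beta+o(1)}}.\tag{20}$$

*Predicting the prefix.* We use the following consequence of the General Hypercontractivity Theorem (O'Donnell, 2014, Chapter 10). Consider a product of finite probability spaces whose atoms all have mass at least $p_0>0$. Let $\mathcal N_\delta$ be the operator that resamples each coordinate with probability $\delta>0$. There is $\chi\in(0,1)$, depending only on $p_0$ and $\delta$, such that

$$\|\mathcal N_\delta f\|_2^2\le(\mathbb Ef)^{1+\chi}$$

for every indicator function $f$.

Given $(Z,\mathbf V)$, the labels $\mathbf T$ form such a product space. Let $f_x$ be the indicator of $\mathcal G\cap\{\hat W^{n'}=x\}$, and put $a_x=\mathbb E[f_x|Z,\mathbf V]$, so that $\sum_xa_x\le1$. The left side of (20) equals

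$$\mathbb E\sum_x\|\mathcal N_\delta f_x\|_2^2\le\mathbb E\sum_xa_x^{1+\chi}\le\big(\mathbb E\max_xa_x\big)^\chi.$$

Let $W^{n'}$ be a string maximizing $a_x$. It is a function of $(\mathbf V,Z)$. The event $\mathcal S=\mathcal G\cap\{\hat W^{n'}=W^{n'}\}$ has probability at least $2^{-n^{\beta+o(1)}}$ and satisfies (5) at length $n'$. Since $nR/n'\to R/(1-\epsilon)<R_\rho$, this contradicts Section 10.1. ∎

## 11 Proof of Theorem 3

### 11.1 Part (a)

Since $\sigma^2>0$, we have $I^*>0$. Use Section 8 with one segment, $q=p_{W|T}$ and $\delta=1/4$. Then $c_q=1$, and $\varphi_q$ is bounded uniformly in $\rho$.

By (10), we may take $\rho$ to be a small constant multiple of $\epsilon$ so that $\mathbb E\varphi_q\le I^*+\epsilon/2$. Take $b=\lceil C_1\epsilon^{-1}\log(1/\epsilon)\rceil$, with $C_1$ so large that the middle term of (13) is at most $\epsilon n/4$.

By (12), the number of queries is $|\mathcal W|^bN_0=n^{O(1/\epsilon)}$. If $c<1/4$, the check bits and the term $n^{2/3}$ in (13) are both $o(\epsilon n)$. The error is at most $1/4+o(1)$.

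### 11.2 Part (b)

As in Section 10.2, Proposition 2 applies with $s=1$. Take $Q=Q_\rho$ with $\rho=4\epsilon/(\sigma^2\ln2)$. For small $c$, (11) gives $A(Q)-R\ge2\epsilon$. Set

$$\ell=\lceil\zeta\epsilon^{-2}\log n\rceil,\qquad K=\lfloor2^{\epsilon\ell}\rfloor,\qquad\tau=\tfrac{1-\beta}2\log n.$$

The variable $\log(Q/p)$ is $O(\epsilon)$ in absolute value and has mean $O(\epsilon^2)$ under $Q$. For a small enough constant $\zeta$, Hoeffding's inequality therefore gives $\theta\le1/n$.

Suppose $N\le K$, and take $c<(1-\beta)/8$. The bracket in (6) is then

$$O\big(\epsilon^2/\zeta+n^{-1/2}+\ell\,n^{-(1-\beta)/2}\big)=O(\epsilon^2/\zeta)+o(\epsilon).$$

So (6) reads $2\epsilon\le\epsilon+O(\epsilon^2/\zeta)+o(\epsilon)$, which is false for small $c$ and large $n$. Hence $N>K$, and $N\ge2^{\epsilon\ell}\ge n^{\zeta/\epsilon}$. Taking also $c\le\zeta$ completes the proof. ∎

## 12 Proof of Theorem 4

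### 12.1 Part (a)

Take optimal $L_i$ in (7) and round their partial sums down. This gives nonnegative integers, with total at most $\Psi(t,\delta)$, that satisfy (7) with $t+1$ in place of $t$.

The encoder sends $L_i$ hash bits of each prefix $\tilde X^i$, followed by $\lceil\log(N/\eta)\rceil$ check bits. The decoder runs the search of Section 2.2 for at most $N$ removals. A node now passes if its hash agrees, and the score of $y\in\mathcal W^k$ is $p(\pi(y)|T)\,2^{L_1+\dots+L_k}$.

As in Section 6, the nodes of $\mathcal D_j$ that pass together with their ancestors have expected total score at most $n\,\mu(\tilde X^{j-1})$. On the event in (7), every later true node has score at least $2^{-t-1}\mu(\tilde X^{j-1})$. On this event the expected number of wrong removals is therefore at most $2n^22^t$.

There are $n+1\le2n^2$ true removals, so Markov's inequality shows that the budget is exceeded with probability at most $\delta+\eta$. A wrong leaf is accepted with probability at most $\eta$.

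### 12.2 Part (b)

Fix the randomness of an optimal protocol so that its error is at most $\delta$, and let $M$ be the message. The string $\tilde X^n$ is uniform and independent of $(X^n,T)$. Define

$$L_i=\log\big(|\mathcal W|\Pr(\tilde X_i\mid\tilde X^{i-1},M)\big).$$

These are functions of $\tilde X^n$, so they are independent of the surprisals. Their sum is $\log(1/\Pr(M))$, which exceeds $M^*+\log(1/\eta)$ with probability at most $\eta$.

For a message value $z$ and a string $y\in\mathcal W^k$, put

$$\omega_z(y)=|\mathcal W|^k\Pr(\tilde X^k=y\mid M=z)\;p(\pi(y)|T).$$

Since $\pi(y)$ is uniform, $\mathbb E\sum_{y\in\mathcal W^k}\omega_z(y)=1$. Also,

$$\frac{\omega_M(\tilde X^k)}{\omega_M(\tilde X^{j-1})}=2^{\sum_{i=j}^k(L_i-J_i)}.$$

Let $\mathcal E$ be an event determined by $T$ and the permutations outside the subtree of $y$. Given these and $\tilde X^k=y$, the rest of $\tilde X^n$ is uniform. Therefore

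$$\Pr(M=z,\ \tilde X^k=y,\ \mathcal E)=\Pr(M=z)\,\mathbb E[\omega_z(y)\mathbb 1_{\mathcal E}].\tag{21}$$

Fix $j\le k$. Let $\mathcal E_{z,y}$ be the event that the decoder run on message $z$ enters $y$ and that $\omega_z(y)<2^{-t}\omega_z(y^{j-1})$. No permutation in the subtree of $y$ is revealed before $y$ is entered, so (21) applies. At most $N+1$ strings of length $k$ are entered, and hence

$$\sum_y\omega_z(y)\mathbb 1_{\mathcal E_{z,y}}\le2^{-t}(N+1)\sum_{u\in\mathcal W^{j-1}}\omega_z(u).$$

Summing (21) over $y$ and $z$ gives

$$\Pr\Big(\text{correct decoding},\ \sum_{i=j}^k(J_i-L_i)>t\Big)\le2^{-t}(N+1)=\frac\eta{n^2}.$$

Take a union bound over $j\le k$, and then fix a suitable value of $\tilde X^n$. We obtain real constants $L_i$, with sum at most $M^*+\log(1/\eta)$, for which the event in (7) has probability at least $1-\delta-2\eta$. We may assume this number is positive, since otherwise the claim is trivial.

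It remains to make the $L_i$ nonnegative. Since $J_i\ge0$, every interval sum of the $L_i$ is at least $-t$. Replace the partial sums, starting from 0, by their running maximum. Each partial sum rises by an amount in $[0,t]$. The new increments are nonnegative and satisfy (7) with parameters $2t$ and $\delta+2\eta$. Thus

$$\Psi(2t,\delta+2\eta)\le M^*+\log(1/\eta)+t\le M^*+2t.\qquad∎$$
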